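# A short proof that linear strong Birkhoff–James isomorphisms of C\*-algebras come from \*-isomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuzma, Stefanović and Tanaka proved that a linear bijection between unital C\*-algebras that preserves strong Birkhoff–James orthogonality in both directions is a \*-isomorphism multiplied by a unitary and a scalar. We give a short direct proof. It uses neither the Russo–Dye theorem, nor the classification of isometries of C\*-algebras, nor any Jordan theory. It also needs no unit, so it settles the non-unital case, which those authors left open.

## 1. Introduction

All C\*-algebras are complex and nonzero. Following Arambašić and Rajić [1], an element $x$ of a C\*-algebra $A$ is *strongly Birkhoff–James orthogonal* to $y\in A$, written $x\perp^s y$, if
$$\|x+yz\|\ge\|x\|\qquad\text{for all }z\in A.$$
A *strong BJ isomorphism* is a bijection $\Phi$ such that $x\perp^s y\iff\Phi(x)\perp^s\Phi(y)$. We write $M(B)$ for the multiplier algebra of $B$.

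**Theorem.** *Let $A$ and $B$ be arbitrary C\*-algebras. A linear map $\Phi\colon A\to B$ is a strong BJ isomorphism if and only if*
$$\Phi(x)=\gamma\,u\,\theta(x)\qquad(x\in A)$$
*for a number $\gamma>0$, a unitary $u\in M(B)$ and a \*-isomorphism $\theta\colon A\to B$. In that case, if $A$ is unital, then so is $B$, and $u\in B$.*

### Previous results

The theorem was proved for $B(H)$ by Arambašić and Rajić [2], and for von Neumann algebras by Komuro, Saito and Tanaka [6].

The best previous result known to me is the main theorem of Kuzma, Stefanović and Tanaka [8, Lemma 3.6 with Theorem 3.2], which is the case of unital $A$. By a separate argument they also treat C\*-algebras of compact operators, and they state that the general case remains open. Their paper contains nonlinear results as well, which are not considered here. Later work [7] concerns additive preservers on finite-dimensional algebras.

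The only earlier proof of the unital theorem that I know is the one in [8]. It has two parts.

1. Right-symmetric elements and multiples of coisometries are characterized in terms of $\perp^s$, using pure states and Kadison's transitivity theorem. A spectral lemma and the Russo–Dye theorem then show that $\Phi$ is a multiple of an isometry.
2. The Kadison–Paterson–Sinclair theorem on isometries gives a Jordan \*-isomorphism. The Kadison–Størmer theorem splits it into multiplicative and anti-multiplicative parts. Kaplansky's theorem on nilpotent elements is used to show that the second part is commutative.

### What is new

The proof below uses none of those characterizations, and none of the theorems of Russo–Dye, Kadison–Paterson–Sinclair, Kadison–Størmer and Kaplansky. Beyond elementary C\*-algebra theory, it needs only the existence of pure states and the transitivity theorem.

A chain of four norm equalities shows that $\Phi$ is a multiple of an isometry. Next we show that $\Phi(x)^*\Phi(y)$ depends only on $x^*y$. After normalization, the map $x^*y\mapsto\Phi(x)^*\Phi(y)$ is the required \*-isomorphism.

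This one argument gives the unital theorem of [8], its linear theorem for algebras of compact operators, and the general non-unital case. To my knowledge the last of these is new.

### Borrowed ideas

Lemma 1 is a form of a known criterion ([1, Theorem 2.5], [8, Lemmas 2.3 and 3.9]), and we reprove it. Comparing $\|\Phi(x)\|$ with $\|\Phi(y)\|$ through orthogonality to $x-y$ appears in [8, Lemma 3.6], for a coisometry and a scalar. Applying a Schwarz inequality to both a map and its inverse, as in Step 4, is a classical device (see [5], [3]).

## 2. Preliminaries

**A change of side.** Since operators act on the left of vectors, it is convenient to use the mirror relation
$$x\perp y\quad:\Longleftrightarrow\quad\|x+zy\|\ge\|x\|\ \text{ for all }z\in A.$$
Thus $x\perp y$ if and only if $x^*\perp^s y^*$. The relation is unchanged when $x$ or $y$ is multiplied by a nonzero scalar.

**A representation.** Choose one nonzero irreducible representation of $A$ from each unitary equivalence class, and let $A$ act on the direct sum $H=\bigoplus_i H_i$ of their spaces. Call a unit vector *pure* if it lies in a single $H_i$. We use two textbook facts.

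**(N)** For each $x\in A$ there is a pure vector $\xi$ with $\|x\xi\|=\|x\|$. Indeed, some pure state takes the value $\|x\|^2$ at $x^*x$, and its GNS representation is irreducible [9, §5.1].

**(T)** *Kadison's transitivity theorem* [4, Theorem 2.8.3]. Let $S$ be a bounded self-adjoint operator on $H$ leaving each $H_i$ invariant. Given finitely many pure vectors, some self-adjoint element of $A$ agrees with $S$ on all of them.

The representation is faithful by (N), and it is nondegenerate. We regard $A$ as an ideal of $\tilde A=A+\mathbb C1\subseteq B(H)$. Then $M(A)$ consists of the bounded operators $m$ with $mA\subseteq A$ and $Am\subseteq A$. We represent $B$ in the same way on a space $K$.

**Lemma 1.** *Let $x,y\in A$ with $\|x\|=1$. Then $x\perp y$ if and only if some unit vector $\xi\in H$ satisfies $\|x\xi\|=1$ and $y\xi=0$.*

*Proof.* Given such a vector, $\|x+zy\|\ge\|(x+zy)\xi\|=1$ for all $z\in\tilde A$.

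Conversely, let $x\perp y$. We may assume $\|y\|\le1$, so that $k=1-y^*y$ satisfies $0\le k\le1$. We have $\|xk\|=\|x-(xy^*)y\|\ge1$. By (N) there is a unit vector $\xi$ with
$$1\le\|xk\xi\|^2\le\|k\xi\|^2\le\langle k\xi,\xi\rangle=1-\|y\xi\|^2 .$$
Hence $y\xi=0$, $k\xi=\xi$ and $\|x\xi\|=1$. ∎

In particular, $x\perp y$ always implies $\|x-y\|\ge\|x\|$.

**Lemma 2.**

(a) *Any two pure vectors are fixed by a common contraction in $A$.*

(b) *If $\xi,\eta\in H_i$ are unit vectors and $\langle\xi,\eta\rangle$ is real, then some contraction in $A$ interchanges them.*

(c) *If $\xi,\eta\in H_i$ and $\|\xi\|=1$, then some $a\in A$ satisfies $a\xi=\eta$ and $\|a\|=\|\eta\|$.*

*Proof.* In (a) let $S=1$. In (b) let $S=1-2P$, where $P$ is the projection onto $\mathbb C(\xi-\eta)$. This reflection interchanges $\xi$ and $\eta$, since $\langle\xi+\eta,\xi-\eta\rangle=0$.

In both cases (T) gives a self-adjoint $h\in A$ that agrees with $S$ on the two vectors. Then $h^2$ fixes them, so the contraction $2h(1+h^2)^{-1}\in A$ also agrees with $S$ on them.

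For (c), write $\eta=\lambda\eta_0$, where $\eta_0\in H_i$ is a unit vector and $\langle\xi,\eta_0\rangle$ is real. Multiply the contraction from (b) by $\lambda$. ∎

**Lemma 3.** *Let $b,c\in A$, and suppose that $p\perp b$ implies $p\perp c$ for all $p\in A$. Then every pure vector annihilated by $b$ is annihilated by $c$.*

*Proof.* Suppose that $\zeta$ is pure and $b\zeta=0\ne c\zeta$. By Lemma 2(c) there is $d\in A$ with $dc\zeta=\zeta$. Put $w=1-dc$, and let $p$ be the positive part of $1-w^*w\in A$. Then $0\le p\le1$. By the spectral theorem, a unit vector $\eta$ satisfies $\|p\eta\|=1$ exactly when $w\eta=0$, that is, when $dc\eta=\eta$.

The vector $\zeta$ has this property, and no unit vector in $\ker c$ has it. By Lemma 1, $p\perp b$ but $p\not\perp c$, a contradiction. ∎

## 3. Proof of the theorem

If $\Phi=\gamma u\theta$, then $\Phi$ is bijective and $\|\Phi(x)+\Phi(y)\theta(z)\|=\gamma\|x+yz\|$. So $\Phi$ is a strong BJ isomorphism.

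For the converse, note that if $\Phi$ is a linear strong BJ isomorphism, then $x\mapsto\Phi(x^*)^*$ is a linear bijection preserving $\perp$ in both directions. If this map equals $\gamma u\theta$, then $\Phi(x)=\gamma u^*\big(u\theta(x)u^*\big)$ has the required form too. We may therefore assume from now on that $\Phi$ is a linear bijection preserving $\perp$ in both directions.

### Step 1. $\Phi$ is a multiple of an isometry

For contractions $x,y\in A$, write $x\sim y$ if there is a unit vector $\xi$ with $x\xi=y\xi$ and $\|x\xi\|=1$. In that case $x\perp x-y$ by Lemma 1. Hence $\Phi(x)\perp\Phi(x)-\Phi(y)$, which gives $\|\Phi(y)\|\ge\|\Phi(x)\|$. By symmetry,
$$x\sim y\quad\Longrightarrow\quad\|\Phi(x)\|=\|\Phi(y)\|.$$

Let $x_1,x_2\in A$ have norm one. By (N), choose pure vectors $\xi_j$ such that $\eta_j=x_j\xi_j$ has norm one. Multiplying $x_j$ by a unimodular scalar does not change $\|\Phi(x_j)\|$, so we may assume $\langle\xi_j,\eta_j\rangle\ge0$.

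By Lemma 2(b), some contraction $s_j\in A$ interchanges $\xi_j$ and $\eta_j$. It fixes the nonzero vector $\xi_j+\eta_j$, which is a multiple of a pure vector. By Lemma 2(a), some contraction $e\in A$ fixes both $\xi_1+\eta_1$ and $\xi_2+\eta_2$. Thus
$$x_1\sim s_1\sim e\sim s_2\sim x_2,$$
and $\|\Phi(x_1)\|=\|\Phi(x_2)\|$.

So $\|\Phi(\cdot)\|$ has a constant value $\gamma$ on the unit sphere, and $\gamma>0$ by injectivity. Dividing by $\gamma$, we assume from now on that $\Phi$ is isometric.

### Step 2. $\Phi(vx)^*\Phi(vx)=\Phi(x)^*\Phi(x)$ for all $x\in A$ and all unitaries $v\in\tilde A$

Fix a pure vector $\zeta\in K$, and let $y\in A$. By the definition of $\perp$, the relation $q\perp y$ implies $q\perp vy$. Hence $p\perp\Phi(y)$ implies $p\perp\Phi(vy)$ for all $p\in B$. Lemma 3, applied in $B$, gives
$$\Phi(y)\zeta=0\quad\Longrightarrow\quad\Phi(vy)\zeta=0.\tag{1}$$

By Lemma 2(c), and because $\Phi$ is a surjective isometry, there is $x'\in A$ with $\Phi(x')\zeta=\Phi(x)\zeta$ and $\|x'\|=\|\Phi(x)\zeta\|$. Applying (1) to $y=x-x'$, we get
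$$\|\Phi(vx)\zeta\|=\|\Phi(vx')\zeta\|\le\|vx'\|=\|\Phi(x)\zeta\|.$$
Replacing $(v,x)$ by $(v^*,vx)$ gives the reverse inequality. Thus $\Phi(vx)^*\Phi(vx)$ and $\Phi(x)^*\Phi(x)$ have the same quadratic form on each summand of $K$. They leave the summands invariant, so they are equal.

### Step 3. $\Phi(x)^*\Phi(y)$ depends only on $x^*y$

Polarizing Step 2 gives $\Phi(vx)^*\Phi(vy)=\Phi(x)^*\Phi(y)$. Replace $y$ by $v^*y$. Since the unitaries span $\tilde A$, we obtain
$$\Phi(ax)^*\Phi(y)=\Phi(x)^*\Phi(a^*y)\qquad(a,x,y\in A).$$

Let $x$ run through an approximate unit $(e_\lambda)$ of positive contractions. Along a subnet, $\Phi(e_\lambda)$ converges in the weak operator topology to a contraction $u\in B(K)$. (If $A$ is unital, just take $x=1$ and $u=\Phi(1)$.) In the limit, $\Phi(a)^*\Phi(y)=u^*\Phi(a^*y)$. So the linear map $\theta(x):=u^*\Phi(x)$ satisfies
$$\theta(x^*y)=\Phi(x)^*\Phi(y)\qquad(x,y\in A).\tag{2}$$

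By (2), $\theta$ maps positive elements of $A$ to positive elements of $B$. Since positive elements span $A$, it maps $A$ into $B$ and preserves adjoints. Moreover,
$$\theta(x^*x)-\theta(x)^*\theta(x)=\Phi(x)^*(1-uu^*)\Phi(x)\ge0.\tag{3}$$

### Step 4. $\theta$ is a \*-isomorphism and $u$ is a unitary multiplier

Steps 2 and 3 also apply to $\Phi^{-1}$. They give a positive linear map $\sigma\colon B\to A$ with
$$\sigma(b^*b)=\Phi^{-1}(b)^*\Phi^{-1}(b),\qquad\sigma(b)^*\sigma(b)\le\sigma(b^*b).$$
By the first formula and (2), both $\sigma\theta$ and $\theta\sigma$ fix all positive elements. Hence $\sigma=\theta^{-1}$.

Put $b=\theta(x)$ in the second formula and apply the positive map $\theta$. This gives $\theta(x^*x)\le\theta(x)^*\theta(x)$, so the expression in (3) is zero. As $1-uu^*\ge0$ and $\Phi$ is onto, it follows that $(1-uu^*)B=0$. By nondegeneracy, $uu^*=1$.

Consequently $\Phi=u\theta$, and
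$$\theta(x)^*\theta(y)=\Phi(x)^*uu^*\Phi(y)=\theta(x^*y).$$
So $\theta$ is a \*-isomorphism of $A$ onto $B$.

Next, $u^*u\,\theta(x)=u^*\Phi(x)=\theta(x)$ for all $x$, so $u^*u=1$ by nondegeneracy. Finally, $uB=\Phi(A)=B$ and $Bu=(u^*B)^*=\theta(A)^*=B$. Thus $u$ is a unitary in $M(B)$.

If $A$ is unital, then $\theta(1)$ is a unit for $B$, and $M(B)=B$. ∎

## 4. Remarks

1. When $A$ is unital, one can take $e=1$ in Step 1 and omit Lemma 2(a). The transitivity theorem is then needed for only one irreducible representation at a time, as in [8, Lemma 2.6].

2. Step 1 does not use surjectivity or preservation in the reverse direction, and it uses injectivity only to get $\gamma\neq0$. So it also shows that every nonzero linear map between C\*-algebras satisfying $x\perp^s y\Rightarrow\Phi(x)\perp^s\Phi(y)$ is a positive multiple of an isometry.

## References

[1] Lj. Arambašić and R. Rajić, *A strong version of the Birkhoff–James orthogonality in Hilbert C\*-modules*, Ann. Funct. Anal. 5 (2014), 109–120.

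[2] Lj. Arambašić and R. Rajić, *Operators preserving the strong Birkhoff–James orthogonality on B(H)*, Linear Algebra Appl. 471 (2015), 394–404.

[3] M.-D. Choi, *A Schwarz inequality for positive linear maps on C\*-algebras*, Illinois J. Math. 18 (1974), 565–574.

[4] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.

[5] R. V. Kadison, *A generalized Schwarz inequality and algebraic invariants for operator algebras*, Ann. of Math. 56 (1952), 494–503.

[6] N. Komuro, K.-S. Saito and R. Tanaka, *Symmetric points for (strong) Birkhoff orthogonality in von Neumann algebras with applications to preserver problems*, J. Math. Anal. Appl. 463 (2018), 1109–1131.

[7] B. Kuzma and S. Stefanović, *Additive preservers of mutual strong Birkhoff–James orthogonality on finite-dimensional C\*-algebras*, arXiv:2605.08096 (2026).

[8] B. Kuzma, S. Stefanović and R. Tanaka, *On preservers of strong Birkhoff–James orthogonality between C\*-algebras*, arXiv:2510.24308 (2025).

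[9] G. J. Murphy, *C\*-Algebras and Operator Theory*, Academic Press, 1990.
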